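\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\sg}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[1]{\medskip\noindent{\em #1}}

\title{\Large\bf Necrosis destabilizes the traveling waves of the Hele-Shaw model of tumor growth with nutrient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Hele-Shaw model of tumor growth with nutrient, invasion takes the form of a proliferative rim followed by a necrotic core. The stability of this motion in two dimensions was left open when the traveling waves were constructed. Later stability analyses leave out the core, and find that the {\it in vitro} supply of nutrient damps every perturbation of the front.

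We prove that necrosis reverses this conclusion. For every increasing convex growth law that changes sign, affine laws included, and for a general density dependent consumption, each planar wave is transversally unstable. This holds {\it in vitro} and {\it in vivo}, without any condition on the parameters. The instability is nonlinear and it also affects large circular tumors: a perturbation of size $\eps$ produces undulations of a fixed size after a time of order $|\ln\eps|$.
\end{abstract}

\noindent{\bf Mathematical Classification numbers:} 35R35; 35B35; 35C07; 76D27; 92C50.

\section{Introduction}

Mechanical models view a tumor as a population of cells, with density $n$, which divide or die according to the nutrient concentration $c$ and move down the gradient of a pressure $p$. In the limit of a stiff pressure law \cite{PQV,DP,GKM}, one obtains the Hele-Shaw system
\begin{equation}\label{eq:HS}
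\begin{gathered}
\p_t n-\dv(n\nabla p)=nG(c),\qquad 0\le n\le 1,\qquad p\ge0,\\
(1-n)\,p=0,\qquad p\,\big(\Delta p+G(c)\big)=0 .
\end{gathered}
\end{equation}
Perthame, Tang and Vauchelet \cite{PTV} couple it with two descriptions of the nutrient. {\it In vitro}, the tumor lies in a bath:
\begin{equation}\label{eq:vitro}
-\Delta c+\psi(n)c=0\ \text{ in }\{n>0\},\qquad c=c_B\ \text{ in }\{n=0\}.
\end{equation}
{\it In vivo}, the nutrient comes from the vessels of the healthy tissue:
\begin{equation}\label{eq:vivo}
-\Delta c+\psi(n)c=\ind{n=0}(c_B-c).
\end{equation}
Throughout the paper, $G$ and $\psi$ are $C^\infty$ functions such that
\begin{gather}
G'>0,\qquad G(\bar c)=0\quad\text{for some }\bar c\in(0,c_B),\label{as:G}\\
\psi(0)=0,\qquad \psi'\ge0,\qquad \psi>0\ \text{ on }(0,1],\qquad \lambda:=\psi(1).\label{as:psi}
\end{gather}
The basic example is $G(c)=G_0(c-\bar c)$, $\psi(n)=\lambda n$. Because $G$ changes sign, the pressure solves an obstacle problem in the tumor. Its coincidence set is the necrotic core, where the density decays \cite{GKM,DSZ}.

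\medskip
One dimensional waves with a rim and a core are built in \cite{PTV}. That paper also reports a loss of radial symmetry in simulations where $c$ is prescribed on a distant circle, and leaves the analysis of this instability open. With \eqref{eq:vitro} or \eqref{eq:vivo} the computed tumors stayed round, which suggested that the distant boundary condition was needed.

The subsequent theory concerns tumors without a core. For $G(c)=G_0c$, Feng, Tang, Xu and Zhou \cite{FTXZ} show that the linearized front is always stable {\it in vitro}, and that an instability {\it in vivo} requires $\lambda>1$. This analysis is carried to three dimensions in \cite{LWXZ}, and nonplanar waves {\it in vivo} are obtained by bifurcation in \cite{FHLZ}. Feng, Zhang and Zhou \cite{FZZ} identify pressure feedback on growth as another destabilizing effect {\it in vivo}. For tumors with a core, there are one dimensional solutions \cite{DSZ} and two dimensional computations \cite{FLYZ}. We know of no stability analysis of the waves with a necrotic core, and of no proof of nonlinear instability in these models, with or without a core.

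Related mechanisms are known elsewhere. Cell death favors instability in models with surface tension, where the pressure has no sign constraint \cite{CLN,FH}. Diffusion of a consumed species can destabilize flames and reaction-diffusion fronts \cite{Siv,KL,KPV}.

\medskip
We prove that, if $G$ is convex, {\em every} traveling wave is nonlinearly unstable to transversal perturbations, in both models and for all values of the parameters. We also prove the corresponding loss of symmetry for large circular tumors. In particular, the distant boundary condition is not needed, and an arbitrarily small threshold $\bar c>0$ destroys the stability {\it in vitro}.

There are two difficulties. First, the wave is not explicit, and the core has a memory because its density depends on the past positions of the rim. We show that the linearized equations in the core are cooperative. This reduces their influence to a Robin condition whose coefficients have a sign, and convexity then decides the sign of the long wave growth rate. Second, the nonlinear problem has two free boundaries, and the inner one has no velocity law. We follow Grenier's method of high order approximate solutions \cite{Gr}, in a formulation which avoids tracking the inner boundary: the density is driven by the reaction of the obstacle, and this reaction is a Lipschitz function of the data in $L^1$.

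\medskip
Section~\ref{sec:TW} describes the waves and states the main result. The linear instability is proved in Section~\ref{sec:lin}, and the nonlinear instability in Section~\ref{sec:nonlin}.

\section{Traveling waves and main result}\label{sec:TW}

\subsection{The planar waves}

We denote the space variables by $(X,y)$ and set $x=X-\sg t$. As in \cite{PTV}, a traveling wave has a core $(-\infty,0)$ and a rim $(0,R)$. It consists of $\sg>0$, $R>0$ and functions $0\le n_0\le1$, $c_0>0$ bounded, and $p_0$ supported in $[0,R]$, such that
\begin{equation}\label{eq:TW}
\left\{\begin{aligned}
&-\sg n_0'=n_0G(c_0)\ \text{ on }(-\infty,0),\qquad n_0=1\ \text{ on }[0,R],\qquad n_0=0\ \text{ on }(R,\infty),\\
&c_0''=\psi(n_0)c_0\ \text{ on }(-\infty,R),\\
&-p_0''=G(c_0)\ \text{ on }(0,R),\qquad p_0(0)=p_0'(0)=p_0(R)=0,\qquad p_0'(R)=-\sg .
\end{aligned}\right.
\end{equation}
{\it In vitro}, $c_0(R)=c_B$. {\it In vivo}, $c_B-c_0$ is a multiple of $e^{-x}$ for $x>R$, which gives $c_0(R)+c_0'(R)=c_B$.

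On $(-\infty,R)$ the function $c_0$ is strictly convex and bounded, so $c_0'>0$ and $c_0'(-\infty)=0$. Hence $p_0'$ is strictly concave on $(0,R)$. As it vanishes at $0$ and has zero mean, $p_0>0$ in the rim and $p_0''(0)>0$. Integrating $(c_0'^2)'\le\lambda(c_0^2)'$ gives the last of the following properties:
\begin{equation}\label{eq:facts}
g_0:=-G(c_0(0))>0,\qquad n_0(x)\le e^{g_0x/\sg}\ \text{ for }x\le0,\qquad 0<c_0'\le\sqrt\lambda\,c_0\ \text{ for }x\le R.
\end{equation}

The existence results of \cite{PTV} assume that $G$ is constant below $\bar c$. For completeness, we adapt their shooting argument to our assumptions.

\begin{proposition}\label{prop:exist}
Under \eqref{as:G}--\eqref{as:psi}, a traveling wave exists {\it in vitro} and {\it in vivo}.
\end{proposition}

\begin{proof}
{\em Step 1. The rim.} For $0\le A\le\sqrt\lambda$, let $v(x)=\cosh(\sqrt\lambda x)+A\lambda^{-1/2}\sinh(\sqrt\lambda x)$. We take $c_0=c_Bv/E(R)$ on $[0,R]$, with $E=v$ {\it in vitro} and $E=v+v'$ {\it in vivo}. The condition $p_0(R)=0$ reads $\int_0^1(1-s)G(c_0(Rs))\,ds=0$. Since $v'/v$ is nondecreasing and $E'/E\ge v'/v$, the map $R\mapsto v(Rs)/E(R)$ decreases from $1/E(0)$ to $0$ for each $s<1$. Thus there is a unique root $R>0$, continuous in $A$, on the interval $I$ of those $A\in[0,\sqrt\lambda]$ for which $c_B/E(0)>\bar c$. It determines $c_0(0)$, $g_0>0$ and $\sg=\int_0^RG(c_0)>0$.

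\step{Step 2. The core.} We solve, towards $x<0$,
\[
\zeta'=\psi(n)-\zeta^2,\qquad c'=\zeta c,\qquad \sg n'=-nG(c),\qquad (\zeta,c,n)(0)=(A,c_0(0),1).
\]
As long as $\zeta\ge0$ we have $n\le e^{g_0x/\sg}$. We say that $A$ is of type I if $\zeta$ leaves $[0,\sqrt\lambda]$ through $0$, and of type II if it leaves through $\sqrt\lambda$. The crossing of $0$ is transversal, and $\zeta$ cannot come back once it exceeds $\sqrt\lambda$. So the two types form disjoint open subsets of $I$. Any $A\in I$ of neither type gives a wave.

The value $A=0$ is of type I, and it suffices to find a value of type II. If $\sqrt\lambda\in I$, it is such a value. Otherwise we are {\it in vivo}, $I=[0,A_1)$ with $A_1=c_B/\bar c-1$, and $R\to0$ as $A\to A_1$. Then $(G(c_0))'$ tends to $G'(\bar c)\bar cA_1>0$ uniformly on $[0,R]$. Therefore $g_0$ is of order $R$ and $\sg$ is of order $R^2$. For $A$ close to $A_1$ we get $\zeta\ge A-\int_x^0\psi(n)\ge A-C\sg/g_0\ge A/2$. The inequality $\zeta'\le\psi(n)-A^2/4$ then forces $\zeta$ above $\sqrt\lambda$.
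\end{proof}

\subsection{The instability theorem}

We fix $\alpha=1/2$. The solutions constructed below have the following form. The tumor $\{n>0\}$ is, up to a null set, a domain whose $C^{2,\alpha}$ boundary moves with velocity $-\nabla p$. In this domain $p$ solves the obstacle problem with source $G(c)$ and zero boundary values. The nutrient is bounded and solves \eqref{eq:vitro} or \eqref{eq:vivo}, and \eqref{eq:HS} holds in the sense of distributions.

\begin{theorem}\label{th:main}
Assume \eqref{as:G}--\eqref{as:psi} and that $G$ is convex. Consider any traveling wave, {\it in vitro} or {\it in vivo}. There are positive constants $k,\omega,\nu,\delta,C$, with $C\delta\le 1/2$, such that the following holds for all $\eps\in(0,\delta)$ on the time interval $0\le t\le T:=\omega^{-1}\ln(\delta/\eps)$.

\smallskip\noindent
{\rm(i) (Planar fronts.)} There is a solution on $\R\times\T$, $\T=\R/\frac{2\pi}k\mathbb Z$, whose tumor is $\{X<\sg t+R+h(t,y)\}$, with
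\[
\|n(0)-n_0\|_{L^1(\R\times\T)}\le C\eps,\qquad
\big\|h(t)-\eps e^{\omega t}\cos ky\big\|_{C^{2,\alpha}}\le C\eps^2e^{2\omega t}.
\]
{\rm(ii) (Circular tumors.)} Let $j\ge\eps^{-\nu}$ be an integer and $r_0=j/k$. There are a radially symmetric solution $n^{\rm sym}$ and a solution $n$ on $\R^2$, whose tumors are $\{r<r^{\rm sym}(t)\}$ and $\{r<r_\eps(t,\vartheta)\}$ in polar coordinates, with $\|n(0)-n^{\rm sym}(0)\|_{L^1(\R^2)}\le C\eps r_0$ and
\[
\big|r^{\rm sym}(t)-(r_0+R+\sg t)\big|+\big|r_\eps(t,\vartheta)-r^{\rm sym}(t)-\eps e^{\omega t}\cos j\vartheta\big|\le C\eps^2e^{2\omega t}.
\]
\end{theorem}

At time $T$, the front thus carries undulations of amplitude at least $\delta/2$, however small $\eps$ is. They cannot be removed by a translation. In (ii) the initial perturbation has size $\eps$ per unit length of boundary, and $j$ protrusions appear. The radius has to grow as $\eps\to0$, so (ii) states that radial growth is not stable uniformly in the size of the tumor. Part (i) holds in any dimension $d\ge2$, by adding variables on which the solution does not depend.

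Theorem~\ref{th:main} follows from Theorems~\ref{th:lin} and~\ref{th:nonlin} below.

\section{Linear instability of the traveling waves}\label{sec:lin}

\subsection{Existence of a growing mode}

Let $N_0=\ln n_0$ and $\omega,k\ge0$. We move the front to $x=R+h$ and the boundary of the core to $x=\ell$. We replace $N_0,c_0,p_0$ by $N_0-\rho$, $c_0-\phi$, $p_0-q$, where each perturbation carries a factor $e^{\omega t}\cos ky$. We write $G'$ for $G'(c_0(x))$. In the core, the linearized equations are
\begin{equation}\label{eq:core}
\omega\rho-\sg\rho'=G'\phi,\qquad
\phi''=\big(k^2+\psi(n_0)\big)\phi+n_0\psi'(n_0)c_0\,\rho,\qquad \sg\rho(0)=g_0\ell,
\end{equation}
with $\phi$ bounded. The function $\phi$ is $C^1$ across $0$, and in the rim
\begin{equation}\label{eq:rim}
\phi''=(k^2+\lambda)\phi,\qquad -q''+k^2q=G'\phi,\qquad q(0)=0,\quad q'(0)=g_0\ell,\quad q(R)=-\sg h .
\end{equation}
{\it In vivo}, $\phi$ is a multiple of $e^{-\sqrt{1+k^2}\,x}$ outside the tumor. The conditions on the nutrient at the front are therefore, {\it in vitro} and {\it in vivo} respectively,
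\begin{equation}\label{eq:front}
\phi(R)=c_0'(R)h,\qquad\qquad \phi'(R)+\sqrt{1+k^2}\,\phi(R)=\big(\lambda c_0(R)+c_0'(R)\big)h .
\end{equation}
Finally, the motion of the front gives
\begin{equation}\label{eq:kin}
\omega h=q'(R)+G(c_0(R))\,h .
\end{equation}
For $\omega=k=0$, translations provide the solution $(\rho,\phi,q,h,\ell)=(N_0',c_0',p_0',1,1)$.

\begin{theorem}\label{th:lin}
Assume \eqref{as:G}--\eqref{as:psi} and that $G$ is convex. For any traveling wave and every small enough $k>0$, there is $\omega>0$ such that \eqref{eq:core}--\eqref{eq:kin} has a solution with $h=1$.
\end{theorem}

\begin{proof}
We use two lemmas which are proved in Section~\ref{sec:tech}. Convexity is needed only in Step 4. Integrals without bounds are over $(0,R)$.

\step{Step 1. The dispersion relation.}
By Lemma~\ref{lem:core}, the problem in the core is equivalent to a condition $\phi'(0)=a\phi(0)+b\ell$. The coefficients $a,b\ge0$ are continuous in $(\omega,k)$, $b$ is bounded, and $\Theta:=ac_0'(0)+b-\lambda c_0(0)$ satisfies
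\begin{equation}\label{eq:Theta}
\Theta(0,k)\ge0,\qquad \Theta(\omega,0)\le0,\qquad\text{hence}\quad\Theta(0,0)=0.
\end{equation}
We take $h=1$ and subtract the translation mode: $u=c_0'-\phi$, $Q=p_0'-q$, $L=1-\ell$. In the rim,
\begin{gather*}
-u''+(\lambda+k^2)u=k^2c_0',\qquad -u'(0)+au(0)=\Theta-bL,\\
-Q''+k^2Q=G'u+k^2p_0',\qquad Q(0)=Q(R)=0,\qquad Q'(0)=g_0L .
\end{gather*}
Condition \eqref{eq:front} becomes $u(R)=0$, respectively $u'(R)+\sqrt{1+k^2}\,u(R)=(\sqrt{1+k^2}-1)c_0'(R)$, and \eqref{eq:kin} becomes $\omega=-Q'(R)$. With $K_1(x)=\sinh(kx)/\sinh(kR)$ (equal to $x/R$ if $k=0$) and $K_0(x)=K_1(R-x)$, we have
\[
Q'(0)=\int K_0\,(G'u+k^2p_0'),\qquad -Q'(R)=\int K_1\,(G'u+k^2p_0').
\]
We split $u=u_1+(\Theta-bL)\chi$. Here $u_1$ satisfies the equation for $u$, the condition at $R$, and $u_1'(0)=au_1(0)$. The function $\chi$ satisfies the homogeneous equation, the homogeneous condition at $R$, and $-\chi'(0)+a\chi(0)=1$. It is positive and decreasing on $[0,R)$. Setting
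\[
I_i=\int K_iG'\chi>0,\qquad J_i=\int K_i\,(G'u_1+k^2p_0'),
\]
we find $(g_0+bI_0)L=J_0+\Theta I_0$, which determines $L$. Thus \eqref{eq:core}--\eqref{eq:front} has a unique solution for each given $h$, and \eqref{eq:kin} reduces to $\big(\omega-F(\omega,k)\big)h=0$, where
\begin{equation}\label{eq:F}
F(\omega,k)=J_1+I_1\,\frac{g_0\Theta-bJ_0}{g_0+bI_0}.
\end{equation}

\step{Step 2. Bounds on $F$.}
The function $F$ is continuous on $[0,\infty)^2$, and we claim that
\begin{equation}\label{eq:Fbounds}
F(\omega,0)\le0,\qquad F(\omega,k)\le C-\sg k .
\end{equation}
For $k=0$ we have $J_0=J_1=0$, and the first bound follows from \eqref{eq:Theta}. The maximum principle gives $0\le u_1\le\max c_0'$. Since $-\chi'(0)\ge\sqrt\lambda\tanh(\sqrt\lambda R)\chi(0)$, we also have $(1+a)\chi\le C$, so $I_1(1+|\Theta|)\le C$. Using $k^2K_i=K_i''$ and $p_0'(0)=0$, two integrations by parts give $J_0=O(1)$ and $J_1=-\sg k\coth(kR)+O(1)$. This proves the second bound.

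By the intermediate value theorem, it remains to show that $F(0,k)>0$ for small $k>0$.

\step{Step 3. The long wave limit.}
As $\Theta(0,k)\ge0$, we obtain a lower bound for $F(0,k)$ by replacing $\Theta$ with $0$. After this replacement, $u/k^2$ and $L/k^2$ converge as $k\to0$. We call the limits $u$ and $L$ again, and $a,b,\chi$ now stand for their values at $\omega=k=0$. We get $\liminf_{k\to0}F(0,k)/k^2\ge\mathcal D$, where
\begin{gather}
-u''+\lambda u=c_0',\qquad u'(0)=au(0)+bL,\qquad ac_0'(0)+b=\lambda c_0(0),\label{eq:lim1}\\
u(R)=0\quad\text{({\it in vitro})},\qquad u'(R)+u(R)=\tfrac12c_0'(R)\quad\text{({\it in vivo})},\label{eq:lim2}\\
R\,\mathcal D=\int xG'u-\int p_0,\qquad g_0RL=\int(R-x)G'u+\int p_0 .\label{eq:lim3}
\end{gather}
Since $G'c_0'=-p_0'''$, integration by parts gives
\[
\int x(R-x)^2G'c_0'=6\int p_0,\qquad \int(R-x)^3G'c_0'=g_0R^3-6\int p_0 .
\]
In terms of $f:=u-\frac16(R-x)^2c_0'$, the relations \eqref{eq:lim3} therefore take the form
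\begin{equation}\label{eq:moments}
R\,\mathcal D=\int xG'f,\qquad g_0R\Big(L-\frac{R^2}6\Big)=\int(R-x)G'f .
\end{equation}

\step{Step 4. The sign of $\mathcal D$.}
Assume that $\mathcal D\le0$. Let $s\ge0$ be the smallest number such that $\tilde f=f-s\chi$ satisfies $\tilde f(0)\le0$. The function $u-s\chi$ solves the same differential equation as $u$, and it satisfies \eqref{eq:lim2}. Hence Lemma~\ref{lem:sign} applies to it. By part (i), there is $x_0$ with $\tilde f\le0$ on $(0,x_0)$ and $\tilde f\ge0$ on $(x_0,R)$. Since $G$ is convex, $G'$ is a nondecreasing function of $x$, and thus
\[
G'(c_0(x_0))\int x\tilde f\le\int xG'\tilde f\le R\,\mathcal D\le0 .
\]
Part (ii) now gives $\tilde f(0)<0$. Consequently $s=0$, $x_0>0$, and, by part (ii) again,
\begin{equation}\label{eq:contra}
u'(0)>\lambda c_0(0)R^2/6 .
\end{equation}
On the other hand, $(R-x)/x$ is decreasing, so the sign pattern of $f$ yields
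\[
\int(R-x)G'f\le\frac{R-x_0}{x_0}\int xG'f\le0 .
\]
By \eqref{eq:moments}, $L\le R^2/6$. Also $f(0)<0$ means $u(0)<c_0'(0)R^2/6$. As $a,b\ge0$, we deduce from \eqref{eq:lim1} that $u'(0)\le\lambda c_0(0)R^2/6$. This contradicts \eqref{eq:contra}. Hence $\mathcal D>0$.
\end{proof}

\subsection{Two technical lemmas}\label{sec:tech}

The first lemma accounts for the memory of the core. We allow source terms, which are also needed in Section~\ref{sec:nonlin}. Let $\gamma_0=g_0/\sg$.

\begin{lemma}\label{lem:core}
Let $\omega,k\ge0$. Add continuous sources $f_1=O(1)$ and $f_2=O(e^{\gamma_0x})$ to the right hand sides of the two differential equations in \eqref{eq:core}. The solution with data $\phi(0),\phi'(0),\ell$ has $\phi$ bounded on $(-\infty,0)$ if and only if
\[
\phi'(0)=a\,\phi(0)+b\,\ell+\Lambda(f_1,f_2).
\]
The coefficients $a,b\ge0$ are continuous functions of $(\omega,k)$, and $b$ is bounded. The linear form $\Lambda$ is nonnegative on nonnegative sources. Moreover, \eqref{eq:Theta} holds.
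\end{lemma}

\begin{proof}
We use the variable $s=-x$ and set $\Phi=\psi(n_0)\phi+n_0\psi'(n_0)c_0\rho+f_2$. The system is equivalent to
\begin{align*}
\rho(s)&=\rho(0)e^{-\omega s/\sg}+\frac1\sg\int_0^se^{-\omega(s-s')/\sg}(G'\phi+f_1)\,ds',\\
\phi(s)&=\phi(0)\cosh ks+\phi_s(0)\frac{\sinh ks}k+\int_0^s\frac{\sinh k(s-s')}k\,\Phi\,ds',
\end{align*}
with the obvious meaning for $k=0$. All kernels are nonnegative. Hence $\phi$, $\rho$ and $\Phi$ are nonnegative when $\phi(0),\phi_s(0),\ell,f_1,f_2$ are.

Let $M(s)=\sup_{s'\le s}(1+s')^{-1}e^{-ks'}|\phi(s')|$. By \eqref{eq:facts}, for bounded data,
\[
e^{-ks}|\Phi(s)|\le C(1+s)^2e^{-\gamma_0s}\big(1+M(s)\big),\qquad M(s)\le C+\int_0^se^{-ks'}|\Phi|\,ds' .
\]
Gronwall's lemma bounds $M$ uniformly in $\omega,k\ge0$. We can therefore define
\[
\mathcal L=k\phi(0)+\phi_s(0)+\int_0^\infty e^{-ks}\Phi\,ds=\mathcal L_1\phi(0)+\mathcal L_2\phi_s(0)+\mathcal L_3\ell+\mathcal L_4(f_1,f_2).
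\]
The coefficients $\mathcal L_1,\mathcal L_2,\mathcal L_3$ are nonnegative, and continuous by dominated convergence. Also $\mathcal L_2\ge1$, $\mathcal L_3$ is bounded, and $\mathcal L_4$ is a nonnegative form. We now rewrite the formula for $\phi$ as
\begin{equation}\label{eq:repr}
\phi(s)=\mathcal L\,\frac{\sinh ks}k+\phi(0)e^{-ks}-\int_0^\infty\frac{1-e^{-2k\min(s,s')}}{2k}\,e^{-k|s-s'|}\,\Phi(s')\,ds' .
\end{equation}
The kernel is at most $s'e^{-k|s-s'|}$. If $\phi=O((1+s)e^{\beta s})$ with $0\le\beta\le k$, the last two terms are thus $O(e^{\beta's})$ with $\beta'=(\beta-\gamma_0/2)_+$. Taking $\beta=0$, we see that $\mathcal L=0$ when $\phi$ is bounded. Conversely, if $\mathcal L=0$, we start from $\beta=k$ and find after finitely many iterations that $\phi$ is bounded. Since $\phi_s(0)=-\phi'(0)$, the first claims hold with $(a,b,\Lambda)=(\mathcal L_1,\mathcal L_3,\mathcal L_4)/\mathcal L_2$.

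Finally, $(\rho,\phi)=(N_0',c_0')$ is a bounded solution with $\ell=1$, $f_1=\omega N_0'\ge0$ and $f_2=-k^2c_0'\le0$. Therefore $\Theta=-\Lambda(\omega N_0',-k^2c_0')$, which gives \eqref{eq:Theta}.
\end{proof}

The second lemma involves only the rim, where $c_0$ is explicit.

\begin{lemma}\label{lem:sign}
Let $-u''+\lambda u=c_0'$ on $[0,R]$, with $u(R)\ge0$ or $u'(R)\ge0$. Set $f=u-\frac16(R-x)^2c_0'$.

\noindent{\rm(i)} If $f(0)\le0$, there is $x_0\in[0,R]$ such that $f\le0$ on $(0,x_0)$ and $f\ge0$ on $(x_0,R)$.

\noindent{\rm(ii)} If $\int_0^Rxf\le0$, then $f(0)<0$ and $u'(0)>\lambda c_0(0)R^2/6$.
\end{lemma}

\begin{proof}
Replacing $x,c_0,u$ by $\sqrt\lambda x$, $c_0/c_0(0)$, $\sqrt\lambda u/c_0(0)$, we may assume that $\lambda=1$ and $c_0=\cosh x+A\sinh x$. By \eqref{eq:facts}, $0<A\le1$.

(i) A computation gives
\[
-f''+f=\Sigma:=\tfrac23\,c_0\,\big(2c_0'/c_0-(R-x)\big),
\]
and the last factor is increasing. Suppose that $f(x_1)>0>f(x_2)$ with $x_1<x_2$. Then $f$ has a positive interior maximum on $[0,x_2]$. At that point, and hence to its right, $\Sigma>0$. On the component of $\{f<0\}$ containing $x_2$, we thus have $f''=f-\Sigma<0$. It follows that this component extends to $R$ and that $f(R)<0$, $f'(R)<0$. This is excluded, since $f(R)=u(R)$ and $f'(R)=u'(R)$.

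(ii) We have $u=\frac12(R-x)c_0-K\sinh(R-x)+M\cosh(R-x)$ with $M=u(R)$ and $K=u'(R)+c_0(R)/2$. Therefore
\begin{align*}
f(0)&=\tfrac R2-\tfrac{AR^2}6-K\sinh R+M\cosh R,\\
u'(0)&=-\tfrac12+\tfrac{AR}2+K\cosh R-M\sinh R .
\end{align*}
If $M<0$, then $u'(R)\ge0$ and $K\ge\frac12\cosh R$. This gives $f(0)<0$ and $u'(0)>\frac12\sinh^2R>R^2/6$.

Assume now $M\ge0$. An integration by parts shows that
\[
\int_0^Rx\Big(\frac{R-x}2c_0-\frac{(R-x)^2}6c_0'\Big)=\frac R6\int_0^R(R-x)c_0\ge\frac R6(\cosh R-1).
\]
So $\int_0^R xf\le0$ implies
\[
K\ge\Big(\frac R6+M\Big)H,\qquad H:=\frac{\cosh R-1}{\sinh R-R}.
\]
We have $H>3/R$ by comparison of power series, and $H>\coth R$ because $R\cosh R>\sinh R$. Thus $K>\frac12+M\coth R$. We conclude that $f(0)<\frac12(R-\sinh R)<0$ and $u'(0)>\frac12(\cosh R-1)>R^2/6$.
\end{proof}

\subsection{Analytical examples}\label{sec:ex}

The mechanism is visible {\it in vitro} when the consumption rate equals $\lambda$ in the whole tumor. This case lies outside \eqref{as:psi}, and we use it only as an illustration at the linear level. The core then has no memory, $c_0=c_Be^{\sqrt\lambda(x-R)}$ and $\phi=c_0'(R)e^{\sqrt{\lambda+k^2}(x-R)}$. The growth rate is $\omega=\mathcal Dk^2+O(k^4)$, and \eqref{eq:lim3} with $u=(R-x)c_0/2$ gives
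\[
\mathcal D=\frac{\sg}{2\sqrt\lambda}-\frac1R\int_0^Rp_0 .
\]
The first term comes from the deeper penetration of the nutrient in a protrusion. The second one is the mean pressure in the rim, and comes from the lateral escape of cells.

For $G(c)=G_0(c-\bar c)$ one finds $\mathcal D=G_0\bar cR^2/12$, which tends to $G_0c_B/(6\lambda)>0$ as $\bar c\to0$. For $\bar c=0$ there is no core, and $\omega=G_0c_B(1-\sqrt{1+k^2/\lambda})<0$, in agreement with \cite{FTXZ}. The limit $\bar c\to0$ is singular because $R\to\infty$, and the unstable wavelengths become infinite.

For the step law of \cite{PTV}, equal to $g_+$ above $\bar c$ and to $-g_-$ below, one finds
\[
\mathcal D=\frac{\sg}{6\sqrt\lambda}\Big(3-\ln\frac{c_B}{\bar c}\Big).
\]
Long waves are then damped when $c_B>e^3\bar c$. This indicates that some assumption on the shape of $G$ is needed in Theorem~\ref{th:lin}.

\section{Nonlinear instability of planar and circular fronts}\label{sec:nonlin}

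Convexity plays no role in this section.

\begin{theorem}\label{th:nonlin}
Assume \eqref{as:G}--\eqref{as:psi}. Consider a traveling wave for which the equation $\omega=F(\omega,k)$ has a solution with $\omega>0$. Then the conclusions of Theorem~\ref{th:main} hold.
\end{theorem}

By \eqref{eq:Fbounds}, the solutions $(\omega,k)\in[0,\infty)^2$ of this equation form a compact set. We fix one for which $\omega$ is maximal. Then $\omega>0$, $k>0$, and
\begin{equation}\label{eq:nonres}
i\omega\ne F(i\omega,k')\qquad\text{for all integers }i\ge2\text{ and all }k'\ge0 .
\end{equation}
No information on complex eigenvalues will be needed.

\subsection{Reduction to an evolution equation}

We treat both geometries on the cylinder $\R\times\T$. In the planar case we set $\kappa=0$. In the circular case we set $\kappa=1/r_0=k/j$, we look for solutions of period $2\pi/j$ in $\vartheta$, and we use the conformal coordinates
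\[
r=r_0e^{\kappa X},\qquad \vartheta=\kappa y .
\]
In the frame $x=X-\sg t$, the Laplacian is $w^{-1}\Delta$, where $\Delta=\p_x^2+\p_y^2$ and $w(t,x)=e^{2\kappa(x+\sg t)}$. The tumor is $\{x<R+h(t,y)\}$. In it we use $N=\ln n$ and the reaction of the obstacle, $\mu=-w^{-1}\Delta p-G(c)\ge0$. The equations of motion are
\begin{equation}\label{eq:motion}
\p_tN-\sg\p_xN=-\mu,\qquad w\,(\sg+\p_th)=-\p_xp+\p_yh\,\p_yp\quad\text{on the front}.
\end{equation}
They imply \eqref{eq:HS} provided that $N\le0$ and that $N=0$ on $\{p>0\}$. Indeed, $n\nabla p=\nabla p$ and $n\Delta p=\Delta p$ almost everywhere in the tumor in that case, and the second equation is the Rankine--Hugoniot condition. We first solve \eqref{eq:motion}, and check these two constraints afterwards.

We extend $G$ from $[0,c_B]$ to a smooth function on $\R$ with bounded derivatives. We fix $x_*>0$ so small that $2g:=-G(c_0(3x_*))>0$. Then $p_0'$ is positive and increasing on $(0,3x_*]$. We set
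\[
\gamma=\min\Big(\frac g{4\sg},\frac18\Big),\qquad \varpi(x)=e^{\gamma|x|},\qquad N^\sharp(x)=\min\big(0,4\gamma(x+1)\big).
\]
Note that $n_0\le e^{8\gamma x}$ for $x\le0$. The unknown $U=(h,N)$ lies in the spaces
\[
Y_i=C^{1+i,\alpha}(\T)\times\mathcal N\quad(i=0,1),\qquad \mathcal N=L^1\big((-\infty,x_*)\times\T;\,e^{2\gamma x}dx\,dy\big).
\]
We denote their norms by $\|\cdot\|_i$, and extend elements of $\mathcal N$ by zero for $x>x_*$. The wave is $U_0=(0,N_0)$.

We straighten the front by the map $(x,y)\mapsto(x+\theta(x)h(y),y)$, where $\theta\in C_c^\infty(3x_*,R+1)$ equals $1$ near $R$. This introduces the coefficients
\[
B=\begin{pmatrix}\dfrac{1+\theta^2h_y^2}{1+\theta'h}&-\theta h_y\\[3mm]-\theta h_y&1+\theta'h\end{pmatrix},\qquad W=(1+\theta'h)\,w(t,x+\theta h).
\]
We define $m=\psi\big(e^{\min(N,N^\sharp)}\big)$ for $x<R$ and $m=1$ for $x>R$. The truncation will turn out to be inactive. It ensures that, for $x<x_*$,
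\begin{equation}\label{eq:m}
0\le m\le Ce^{4\gamma x},\qquad |m_1-m_2|\le Ce^{4\gamma x}|N_1-N_2| .
\end{equation}

The nutrient equation is posed on $\{x<R\}$ {\it in vitro}, and on the whole cylinder {\it in vivo}. Let $\mathcal H$ be the space of functions $v$ on this domain, vanishing at $x=R$ {\it in vitro}, such that $\|v\|_{\mathcal H}^2=\int|\nabla v|^2+\int_{x>x_*}e^{2\kappa x}v^2<\infty$. Let $S=(-1,R)\times\T$. Given $t$, $U$ and error terms $z=(z_1,z_2)$, we solve successively
\begin{gather}
-\dv(B\nabla c)+Wmc=Wc_B\ind{x>R}+z_1,\qquad c-c_B\in\mathcal H,\label{eq:c}\\
-\dv(B\nabla p)=W\big(G(c)+\mu\big)+z_2,\qquad p\ge0,\quad\mu\ge0,\quad p\mu=0,\quad p\in H^1_0(S).\label{eq:p}
\end{gather}
For $x\le-1$ we put $p=0$ and $\mu=-G(c)$. With $\mathbf e=(1,0)$, the velocity of the front in the moving frame is
\[
V=-w(t,R+h)^{-1}\,(B\nabla p)\cdot\mathbf e\,\big|_{x=R}-\sg .
\]
The errors are measured by $|z|=\|\varpi^2z_1\|_{L^\infty}+\|z_2\|_{L^\infty(S)}+\|z_2\|_{C^\alpha(x_*\le x\le R)}$. When $z=0$ we write $V(t,U)$ and $\mu(t,U)$. System \eqref{eq:motion} becomes
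\begin{equation}\label{eq:abstract}
\p_tU+\mathcal AU=\mathcal G(t,U),\qquad
\mathcal AU=\big(\sg|\p_y|h,\,-\sg\p_xN\big),\qquad \mathcal G=\big(V+\sg|\p_y|h,\,-\mu\big).
\end{equation}

The two lemmas below are proved in Sections~\ref{sec:ell} and~\ref{sec:app}. Square brackets denote the difference between two values of a quantity, as in $[h]=h_1-h_2$.

\begin{lemma}\label{lem:ell}
There are $\eta_0,C_0>0$ such that the following holds when $\eta\le\eta_0$ and each of $\kappa(1+|t|)$, $\|U-U_0\|_1$, $|z|$ is at most $\eta$.

\noindent{\rm(a)} Problem \eqref{eq:c}--\eqref{eq:p} has a unique solution, and $(c,p)\to(c_0,p_0)$ in $C^1(\overline S)$, uniformly as $\eta\to0$. Moreover $p=0$ for $x\le-1/2$, $p>0$ for $x_*\le x<R$, and $p$ is bounded in $C^{2,\alpha}(2x_*\le x\le R)$.

\noindent{\rm(b)} For two such data at the same time, with $d=\|[U]\|_0+|[z]|$,
\[
\|[\mu]\|_{\mathcal N}+\|[p]\|_{H^1(S)}+\big\|[V]+\sg|\p_y|[h]\big\|_{C^{1,\alpha}}\le C_0\big(\eta\|[U]\|_1+d\big).
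\]
The first two terms are in fact bounded by $C_0d$.

\noindent{\rm(c)} If $z=0$, then $0\le c\le c_B$. The solution at time $t'$ also solves the problem at time $t$, with the same $U$ and with errors $|z|\le C_0\kappa|t'-t|$.
\end{lemma}

From now on we write $\tau=\eps e^{\omega t}$.

\begin{lemma}\label{lem:app}
Let $M\ge1$ be an integer. For $\tau$ and $\kappa(1+|t|)$ small enough, there is $U_a(t)=(h_a,N_a)$ such that $N_a\le N^\sharp$, $\|U_a-U_0\|_1\le C_M\tau$, $\|h_a-\tau\cos ky\|_{C^{2,\alpha}}\le C_M\tau^2$, $\|\p_th_a\|_{C^{1,\alpha}}\le C_M\tau$, and the defect $f_a=\mathcal G(t,U_a)-\p_tU_a-\mathcal AU_a$ satisfies
\[
\|f_a\|_0\le C_M\big(\tau^{M+1}+\kappa(1+|t|)\big).
\]
The defect of the constant function $U_0$ is at most $C\kappa(1+|t|)$.
\end{lemma}

\subsection{Proof of Theorem~\ref{th:nonlin}}

We work on the time interval $[-t_1,T]$, where $t_1=(x_*+1)/\sg$. The initial period $[-t_1,0]$ serves to produce data which satisfy the constraint $(1-n)p=0$.

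\step{Step 1. Correction of the approximate solution.}
For $\beta\ge1$, we set
\[
\tn{f}_i=\sup_{-t_1\le t\le T}e^{\beta(T-t)}\|f(t)\|_i,\qquad \mathcal Kf(t)=\int_{-t_1}^te^{-(t-s)\mathcal A}f(s)\,ds .
\]
The semigroup acts on $h$ by the Poisson kernel and on $N$ by translation to the left. It is a contraction on $Y_0$. On the dyadic block of frequencies of size $2^l$, the Poisson semigroup has $L^\infty$ norm at most $Ce^{-c2^lt}$, so the time integration gains one derivative in H\"older spaces. Hence, with $C_1$ independent of $\beta$ and $T$,
\[
\tn{\mathcal Kf}_0\le\beta^{-1}\tn f_0,\qquad \tn{\mathcal Kf}_1\le C_1\tn f_0 .
\]
The function $U=U_a+\mathcal Kf$ solves \eqref{eq:abstract} if $f$ is a fixed point of
\begin{equation}\label{eq:fix}
f\longmapsto \mathcal G(t,U_a+\mathcal Kf)-\mathcal G(t,U_a)+f_a .
\end{equation}
We use functions $f$ which are bounded with values in $Y_0$ and continuous with values in $C^0(\T)\times\mathcal N$. This class is preserved, by Lemma~\ref{lem:ell} and interpolation. As long as that lemma applies, the map \eqref{eq:fix} has Lipschitz constant at most $C_0(\eta C_1+\beta^{-1})$ for $\tn\cdot_0$. We fix $\eta$, and then $\beta\ge\max(1,2\omega)$, so that this constant is at most $1/2$.

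Next we fix $M$ with $(M+1)\omega\ge\beta$, and $\nu=1+\beta/\omega$. From here on, constants may depend on these choices, but not on $\delta,\eps,j$. For $\delta\le\min(1,1/k)$ we have $\kappa\le\eps^{\beta/\omega}\le\eps^2$, and therefore
\begin{equation}\label{eq:kappa}
\kappa(1+|t|)^2\le C\tau^2\le C\delta^2 .
\end{equation}
Since $e^{\beta(T-t)}=(\delta/\tau)^{\beta/\omega}$, Lemma~\ref{lem:app} gives $\tn{f_a}_0\le C\delta^{M+1}+C\kappa(\delta/\eps)^{\beta/\omega}\le C\delta^2$. For small $\delta$, Lemma~\ref{lem:ell} thus applies on the whole ball of radius $2\tn{f_a}_0$, and \eqref{eq:fix} is a contraction of this ball. Its fixed point yields a solution of \eqref{eq:abstract} with
\begin{equation}\label{eq:close}
\|U-U_a\|_1\le C\delta^2e^{\beta(t-T)}\le C\tau^2,\qquad \|\p_th\|_{C^{1,\alpha}}\le C\tau .
\end{equation}

\step{Step 2. The truncation is inactive.}
The function $c$ is bounded and subharmonic for $x<0$, so it is at most $\max_yc(t,0,y)$ there. By Lemma~\ref{lem:ell}(a), $\mu=-G(c)\ge g\ge4\gamma\sg$ for $x\le-1$, if $\eta$ was chosen small enough. Elsewhere $\mu\ge0$. So $N-N^\sharp$ does not increase along the characteristics $X=\text{constant}$, and $N\le N^\sharp\le0$. In particular $m=\psi(n)$ in the tumor, with $n=e^N$, and $p$ solves the obstacle problem in the whole tumor.

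\step{Step 3. The core expands.}
Let $t<t'$, and let brackets denote the value at $t'$ minus the value at $t$, at fixed $(x,y)$. We claim that
\begin{equation}\label{eq:slow}
\|[c]\|_{L^\infty(S)}+\|[p]\|_{L^\infty(x=2x_*)}\le o(1)\,(t'-t),
\end{equation}
where $o(1)\to0$ as $\delta\to0$, uniformly in the other parameters.

Set $\Gamma=n\psi'(n)\mu$, and let $m_0,\Gamma_0$ be the values of $m,\Gamma$ for the wave. We have $\p_tm-\sg\p_xm=-\Gamma$ and $\sg m_0'=\Gamma_0$ for $x<R$. Thus
\[
[m]=\int_t^{t'}\Big(\sg\p_x(m-m_0)-(\Gamma-\Gamma_0)\Big)\,ds .
\]
The functions $m-m_0$ and $\Gamma-\Gamma_0$ vanish for $x>x_*$ and are $O(e^{4\gamma x})$. They are $O(\delta)$ in $\mathcal N$, by \eqref{eq:close} and Lemma~\ref{lem:ell}(b). Their products with $\varpi$ are therefore $o(1)$ in $L^{4/3}\cap L^4$. Since $0\le c\le c_B$, the functions $W$ and $c$ are bounded in $C^1$ on $\{x\le2x_*\}$. So, in the equation \eqref{eq:dc} for $[c]$ below, the term containing $[m]$ can be written as $\mathsf f+\dv\mathsf F$ with
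\[
\|\varpi\mathsf f\|_{L^{4/3}}+\|\varpi\mathsf F\|_{L^4}\le o(1)(t'-t).
\]
The other terms contribute $O(\delta+\kappa)(t'-t)$, by \eqref{eq:close} and Lemma~\ref{lem:ell}(c). Estimate \eqref{eq:L1} gives the bound on $[c]$. Then \eqref{eq:energy}, and an interior estimate in the strip $x_*<x<3x_*$ where $\mu=0$, give the bound on $[p]$.

By Lemma~\ref{lem:ell}(a), $\p_xc$ is bounded below by a positive constant on $S$, and so is $\p_xp$ for $x_*\le x\le2x_*$. Let $s=\sg(t'-t)\le\min(x_*,1/2)$. For small $\delta$, \eqref{eq:slow} implies
\[
c(t',x-s,y)\le c(t,x,y)\ \text{ for }-\tfrac12\le x\le2x_*,\qquad p(t',2x_*-s,y)\le p(t,2x_*,y).
\]
As $w(t',x-s)=w(t,x)$, the functions $p(t',x-s,y)$ and $p(t,x,y)$ solve obstacle problems on $(-\frac12,2x_*)\times\T$ with ordered sources and ordered boundary values. By comparison, $p(t',x-s,y)\le p(t,x,y)$. Consequently, a point $(X,y)$ of the tumor at which $p$ vanishes keeps zero pressure at all later times.

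\step{Step 4. Conclusion.}
Suppose that $p>0$ at a point $(X,y)$ and a time $t\ge0$. By Step 3, $\mu$ has vanished at this point at all earlier times. Moreover $X-\sg t>-1/2$, so at time $-t_1$ this point was in the region $x>x_*$, where $N=0$. Hence $N=0$ on $\{p>0\}$ for $t\ge0$, and we have a solution of \eqref{eq:HS} on $[0,T]$.

For $\kappa=0$, part (i) follows from \eqref{eq:close}, Lemma~\ref{lem:app} and the bound $|n-n_0|\le Ce^{4\gamma x}|N-N_0|$ for $x<x_*$.

For $\kappa>0$, we return to $\R^2$. The origin is a removable singularity for the bounded function $c$, and $p$ vanishes near it. We repeat the construction with $U_0$ in place of $U_a$. The fixed point is unique, hence independent of $y$. It gives a radial solution with $\|U^{\rm sym}-U_0\|_1\le C\tau^2$. For both solutions, \eqref{eq:kappa} shows that the boundary of the tumor is at
\[
r=r_0e^{\kappa(\sg t+R+h)}=r_0+R+\sg t+h+O(\tau^2).
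\]
Each of the $j=kr_0$ angular periods contributes $O(\eps)$ to $\|n(0)-n^{\rm sym}(0)\|_{L^1}$. This proves (ii). Finally, we decrease $\delta$ so that $C\delta\le1/2$. \qed

\subsection{The elliptic estimates}\label{sec:ell}

We prove Lemma~\ref{lem:ell}. We use the standard $W^{2,q}$, $C^{1,\alpha}$ and Schauder estimates \cite{GT}. For the obstacle problem with source $\mathsf f$, we use the comparison principle and the Lewy--Stampacchia inequality, which says that the reaction lies between $0$ and $\mathsf f_-$ \cite{Ro}.

\step{Step 1. The nutrient.}
For $v\in\mathcal H$, the $H^1$ norm on $(x-1,x+1)\times\T$ is at most $C(1+|x|)^{1/2}\|v\|_{\mathcal H}$. In view of \eqref{eq:m}, the form $\int B\nabla v\cdot\nabla v+Wmv^2$ is equivalent to $\|v\|_{\mathcal H}^2$, uniformly in the data. Let $v\in\mathcal H$ solve $-\dv(B\nabla v)+Wmv=\mathsf f+\dv\mathsf F$. Then
\begin{align}
\|v/\varpi\|_{L^4}+\|v/\varpi\|_{L^\infty}&\le C\big(\|\varpi\mathsf f\|_{L^{4/3}}+\|\varpi\mathsf F\|_{L^4}\big),\label{eq:L1}\\
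\|v/\varpi\|_{L^4}&\le C\|\varpi\mathsf f\|_{L^1}\qquad\text{if }\mathsf F=0.\label{eq:L2}
\end{align}
Indeed, the $L^4$ bound in \eqref{eq:L1} follows from the energy estimate and the Sobolev inequality. The $L^\infty$ bound then follows on each unit strip from the local boundedness theorem \cite[Theorems 8.17 and 8.25]{GT}, in which the term $Wmv$ has the good sign. Since the operator is symmetric, \eqref{eq:L2} is the dual of this $L^\infty$ bound.

It follows that \eqref{eq:c} has a unique solution, that $|c|\le C\varpi$, and that $c$ is bounded in $C^{1,\alpha}$ on the part of its domain where $-1\le x\le R+1$. The difference of two solutions satisfies
\begin{equation}\label{eq:dc}
-\dv(B_1\nabla[c])+W_1m_1[c]=\dv([B]\nabla c_2)-W_1c_2[m]-[W]\big(m_2c_2-c_B\ind{x>R}\big)+[z_1].
\end{equation}
Here $[B]$ and $[W]$ are supported in $3x_*\le x\le R+1$. The function $[m]$ is supported in $x\le x_*$, and $\varpi|c_2[m]|\le Ce^{2\gamma x}|[N]|$. We apply \eqref{eq:L2} to this term and \eqref{eq:L1} to the others, and then local estimates away from the support of $[m]$. This gives
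\begin{equation}\label{eq:dcbound}
\|[c]/\varpi\|_{L^4}+\|[c]\|_{C^{1,\alpha}(\frac32x_*\le x\le R)}\le Cd .
\end{equation}

\step{Step 2. The pressure.}
The obstacle problem \eqref{eq:p} has a unique solution. By the Lewy--Stampacchia inequality $\mu$ is bounded on $S$, so $p$ is bounded in $W^{2,4}(S)\subset C^{1,\alpha}(\overline S)$. Testing the difference of two equations with $[p]$, and using $[W\mu][p]\le0$, we get
\begin{equation}\label{eq:energy}
\|[p]\|_{H^1(S)}\le C\big(\|[c]\|_{L^2(S)}+\|[h]\|_{C^1}+|[z]|\big)\le Cd .
\end{equation}
The wave $(c_0,p_0)$ solves \eqref{eq:c}--\eqref{eq:p} for $U=U_0$, with
\[
z_1=(w-1)\big(m_0c_0-c_B\ind{x>R}\big),\qquad z_2=(1-w)G(c_0)\ind{x>0},\qquad |z|\le C\kappa(1+|t|).
\]
The estimates obtained so far need only bounded errors, so we may take the wave as second solution. By interpolation, $(c,p)\to(c_0,p_0)$ in $C^1(\overline S)$ as $\eta\to0$. Since $p_0>0$ on $(0,R)$ and $p_0'(R)<0$, we get $p>0$ for $x_*\le x<R$. On $(-1,0)\times\T$ the source $WG(c)+z_2$ is at most $-g$, and $p$ is small at $x=0$. Hence $\frac g2(x+\frac12)_+^2$ is a supersolution, and $p=0$ for $x\le-1/2$. The $C^{2,\alpha}$ bound follows from Schauder estimates, as $\mu=0$ for $x>x_*$. This proves (a).

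\step{Step 3. The reaction.}
For $-1<x<3x_*$ we have $-\Delta[p]=w[\mu]+\mathsf f$ with $\mathsf f=w[G(c)]+[z_2]$. Where $[p]\ne0$, the conditions $p_i\mu_i=0$ give $[\mu]\operatorname{sgn}[p]=-|[\mu]|$. Where $[p]=0$, we have $\Delta[p]=0$ almost everywhere. Kato's inequality thus yields
\[
w\,|[\mu]|\le\Delta|[p]|+|\mathsf f| .
\]
We test this with a cutoff function equal to $1$ on $[-\frac12,x_*]$, and use \eqref{eq:dcbound} and \eqref{eq:energy}. This bounds $[\mu]$ in $L^1(-\frac12<x<x_*)$ by $Cd$. For $x<-1/2$ we have $|[\mu]|\le C|[c]|+C|[z_2]|\ind{x>-1}$, and \eqref{eq:dcbound} applies again. Hence $\|[\mu]\|_{\mathcal N}\le Cd$.

\step{Step 4. The velocity.}
In this step, norms in $(x,y)$ are taken on $\{2x_*\le x\le R\}$. For $x>\frac32x_*$ we have $-\dv[B\nabla p]=[WG(c)+z_2]$, and the right hand side is $O(d)$ in $C^\alpha$. Schauder estimates and \eqref{eq:energy} give
\[
\|[p]\|_{C^{2,\alpha}}\le C\big(\|[h]\|_{C^{2,\alpha}}+d\big),\qquad\text{in particular}\quad\|p-p_0\|_{C^{2,\alpha}}\le C\eta .
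\]
Let $B^{11}$ be the upper left entry of $B$. We have $[B\nabla p]=\nabla\big([p]-\theta p_0'[h]\big)+E$, where
\[
E=(B_1-I)\nabla[p]+[B]\nabla(p_2-p_0)+\big(p_0'[B^{11}]+(\theta p_0')'[h]\big)\mathbf e .
\]
As $B^{11}$ is quadratic in $h_y$, we get $\|E\|_{C^{1,\alpha}}\le C(\eta\|[h]\|_{C^{2,\alpha}}+d)$. Consider
\[
v=[p]-\theta p_0'[h]-\sg\,e^{(x-R)|\p_y|}[h].
\]
It vanishes at $x=R$, because $p_0'(R)=-\sg$. It is $O(d)$ in $L^2$, and $-\Delta v=\dv E+[WG(c)+z_2]$. The boundary Schauder estimate bounds $\p_xv|_{x=R}$ in $C^{1,\alpha}$ by $C(\eta\|[h]\|_{C^{2,\alpha}}+d)$. At $x=R$,
\[
[B\nabla p]\cdot\mathbf e=\sg|\p_y|[h]+\p_xv+E\cdot\mathbf e .
\]
The factor $w(t,R+h)^{-1}$ is $1+O(\eta)$ in $C^{1,\alpha}$, and its increment is $O(d)$. This completes the proof of (b).

\step{Step 5. Dependence on time.}
If $z=0$, the weak maximum principle gives $0\le c\le c_B$. {\it In vivo}, comparison on $\{x>R+1\}$ also gives $c_B-c\le Ce^{-x/2}$. Changing the time multiplies $W$ by $e^{2\kappa\sg(t'-t)}$. The errors in (c) are therefore $O(\kappa|t'-t|)$ times $W(mc-c_B\ind{x>R})$ and $W(G(c)+\mu)$. These are bounded for the norm $|\cdot|$, since $\gamma\le1/8$ and $\kappa$ is small. \qed

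\subsection{The approximate solution}\label{sec:app}

We prove Lemma~\ref{lem:app}. We first consider the planar problem, with the boundary of the core written as $x=\ell(t,y)$. We straighten both interfaces by the map $x\mapsto x+\xi$, where $\xi=\theta(x)h+\theta_0(x)\ell$ and $\theta_0\in C_c^\infty(-x_*,x_*)$ equals $1$ near $0$. The unknowns become functions $\hat N,\hat c,\hat p$ on fixed intervals. Since $\xi$ does not depend on $x$ near $0$ and $R$, all interface conditions except the motion of the front are {\em linear}:
\begin{itemize}
\item at $x=0$, $\hat N=\hat p=\p_x\hat p=0$, and $\hat c,\p_x\hat c$ are continuous;
\item at $x=R$, $\hat p=0$, and either $\hat c=c_B$, or $\hat c,\p_x\hat c$ are continuous.
\end{itemize}

We expand all unknowns around the wave in powers of $\tau$, so that $\p_t=\omega\tau\p_\tau$. We write the coefficients of $\tau^i$ in $h,\ell,\xi$ as $h_i,\ell_i,\xi_i$, and those in $\hat N,\hat c,\hat p$ as
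\[
\xi_iN_0'-\rho_i,\qquad \xi_ic_0'-\phi_i,\qquad \xi_ip_0'-q_i .
\]
At order one we take the growing mode, with $h_1=\cos ky$. At order $i\ge2$, the lower order terms produce sources which are combinations of $\cos(lky)$ with $0\le l\le i$. Each Fourier coefficient has to solve \eqref{eq:core}--\eqref{eq:kin} with parameters $(i\omega,lk)$ and with these sources.

Assume by induction that the lower order coefficients are bounded, and smooth on each of the closed intervals. For $x<-x_*$ the equations are simply $\p_t\hat N-\sg\p_x\hat N=G(\hat c)$ and $\Delta\hat c=\psi(e^{\hat N})\hat c$. The sources in the core are thus $O(1)$ and $O(n_0)$, as required in Lemma~\ref{lem:core}. {\it In vivo}, the exterior source is supported in $[R,R+1]$, and choosing the decaying solution only adds a constant to \eqref{eq:front}. By Step 1 of the proof of Theorem~\ref{th:lin}, the problem reduces to a scalar equation
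\[
\big(i\omega-F(i\omega,lk)\big)h=\text{a given number},
\]
which is solvable by \eqref{eq:nonres}. The resulting $\phi_i$ is bounded, and so is $\rho_i$ because $i\omega>0$. By \eqref{eq:repr}, $\nabla\phi_i$ decays exponentially as $x\to-\infty$. {\it In vivo}, $\phi_i=O(e^{-x})$ as $x\to+\infty$. This closes the induction.

We truncate the series at order $M$ and undo the straightening of the inner interface only. This gives $h_a,\ell_a,N_a,c_a,p_a$, where $N_a=0$ for $x>\ell_a$ and $p_a=0$ for $x<\ell_a$. The linear interface conditions hold exactly, so $N_a$ is Lipschitz and $c_a,p_a$ are $C^1$ across $x=\ell_a$. We have $|N_a-N_0|\le C\tau$, and the bounds on $h_a$ are clear. For small $\tau$, the inequalities $N_0'(0^-)>0$ and $N_0\le8\gamma x$ give $N_a\le N^\sharp$. Similarly, $p_0''(0^+)>0$ and $p_0'(R)<0$ give $p_a>0$ in the rim. We set $\mu_a=-G(c_a)\ind{x<\ell_a}$, which is nonnegative.

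By Taylor's formula, $(c_a,p_a,\mu_a)$ solves \eqref{eq:c}--\eqref{eq:p} for $U=U_a$ and $\kappa=0$, with errors $|z|\le C\tau^{M+1}$. The two equations of motion hold up to $O(\tau^{M+1})$, in $C^{1,\alpha}$ and in $L^\infty\subset\mathcal N$ respectively. For $\kappa>0$ we keep the same functions. As for the wave in Section~\ref{sec:ell}, the weight $w$ adds $O(\kappa(1+|t|))$ to the errors $z$ and to the velocity. We finally apply Lemma~\ref{lem:ell}(b) to the data $(U_a,z)$ and $(U_a,0)$, which gives the bound on $f_a$. The same argument applies to $U_0$. \qed

\section{Conclusions and perspectives}

For convex growth laws, the invasion described by the Hele-Shaw model with a necrotic core is never transversally stable. Neither a distant source of nutrient nor a large consumption rate is required. The structure of the proliferative rim suffices, and the density left in the core cannot compensate for it. The same instability breaks the symmetry of large circular tumors. It concerns long waves and large radii, so it is compatible with the round shapes computed in \cite{PTV} on a small domain.

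For a general increasing $G$, the proof still gives a sufficient condition: nonlinear instability holds as soon as the number $\mathcal D$ defined by \eqref{eq:lim1}--\eqref{eq:lim3} is positive. The last example of Section~\ref{sec:ex} suggests that saturating laws can be stable when the nutrient is abundant. We have not proved such a stability result, which would require a study of the complex spectrum.

We have also not treated the Dirichlet condition on a distant circle used in the simulations of \cite{PTV}, spherical tumors in three dimensions, or the compressible model. Finally, our theorem stops when the undulations reach a small fixed amplitude. Whether they then saturate into cellular fronts or develop into long fingers remains open.

\begin{thebibliography}{99}
\bibitem{CLN} V. Cristini, J. Lowengrub, Q. Nie, Nonlinear simulation of tumor growth, {\it J. Math. Biol.} 46 (2003), 191--224.
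\bibitem{DP} N. David, B. Perthame, Free boundary limit of a tumor growth model with nutrient, {\it J. Math. Pures Appl.} 155 (2021), 62--82.
\bibitem{DSZ} X. Dou, C. Shen, Z. Zhou, Tumor growth with a necrotic core as an obstacle problem in pressure, arXiv:2309.00065.
\bibitem{FHLZ} Y. Feng, Q. He, J.-G. Liu, Z. Zhou, Nonsymmetric traveling wave solution to a Hele-Shaw type tumor growth model, {\it J. Differential Equations} 440 (2025), 113433.
\bibitem{FLYZ} Y. Feng, S. Ling, W. Ying, Z. Zhou, A stabilized numerical framework for necrotic tumor growth via coupled boundary integral and obstacle solvers, arXiv:2602.12790.
\bibitem{FTXZ} Y. Feng, M. Tang, X. Xu, Z. Zhou, Tumor boundary instability induced by nutrient consumption and supply, {\it Z. Angew. Math. Phys.} 74 (2023), 107.
\bibitem{FZZ} Y. Feng, Y. Zhang, K. Zhou, Tumor boundary instability induced by pressure feedback, arXiv:2608.30796.
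\bibitem{FH} A. Friedman, B. Hu, Bifurcation from stability to instability for a free boundary problem arising in a tumor model, {\it Arch. Ration. Mech. Anal.} 180 (2006), 293--330.
\bibitem{GT} D. Gilbarg, N. S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, Springer, 2001.
\bibitem{Gr} E. Grenier, On the nonlinear instability of Euler and Prandtl equations, {\it Comm. Pure Appl. Math.} 53 (2000), 1067--1091.
\bibitem{GKM} N. Guillen, I. Kim, A. Mellet, A Hele-Shaw limit without monotonicity, {\it Arch. Ration. Mech. Anal.} 243 (2022), 829--868.
\bibitem{KL} D. A. Kessler, H. Levine, Fluctuation-induced diffusive instabilities, {\it Nature} 394 (1998), 556--558.
\bibitem{KPV} M. Kowalczyk, B. Perthame, N. Vauchelet, Transversal instability for the thermodiffusive reaction-diffusion system, arXiv:1401.7755.
\bibitem{LWXZ} J.-G. Liu, T. Witelski, X. Xu, J. Zhang, A three-dimensional tumor growth model and its boundary instability, {\it Commun. Appl. Math. Comput.} (2024), doi:10.1007/s42967-024-00443-5.
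\bibitem{PQV} B. Perthame, F. Quir\'os, J. L. V\'azquez, The Hele-Shaw asymptotics for mechanical models of tumor growth, {\it Arch. Ration. Mech. Anal.} 212 (2014), 93--127.
\bibitem{PTV} B. Perthame, M. Tang, N. Vauchelet, Traveling wave solution of the Hele-Shaw model of tumor growth with nutrient, {\it Math. Models Methods Appl. Sci.} 24 (2014), 2601--2626; arXiv:1401.3649.
\bibitem{Ro} J.-F. Rodrigues, {\it Obstacle Problems in Mathematical Physics}, North-Holland, 1987.
\bibitem{Siv} G. I. Sivashinsky, Diffusional-thermal theory of cellular flames, {\it Combust. Sci. Technol.} 15 (1977), 137--145.
\end{thebibliography}

\end{document}
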